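\documentclass[11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\yf}{y_{\mathrm f}}
\newcommand{\bfin}{b_{\mathrm f}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The threshold for logarithmic two-solitons]{The threshold for logarithmic two-solitons of 1D NLS with repulsive delta potential: a short proof}
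\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing nonlinear Schr\"odinger equation on the line with a repulsive delta potential of strength $\Ga$, Gustafson and Inui proved that two-solitons separating like $2\log t$ exist when $\Ga<\frac32$ and do not exist when $\Ga>2$. We give a short proof of both statements, which also closes the gap between them: such solutions exist if and only if $\Ga<2$. The remainder is bounded by the conservation laws, and the force on the solitons is read off from a virial identity with a fixed cut-off and one explicit linear correction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background}

This paper concerns the equation
\begin{equation}\label{NLS}
  i\p_t u+\p_x^2u-\Ga\delta u+|u|^{p-1}u=0,\qquad x\in\R,
\end{equation}
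in which $\delta$ is the Dirac mass at the origin and
\begin{equation}\label{pass}
  \Ga\ge0,\qquad p>1,\qquad p\ne5 .
\end{equation}
We regard $H_\Ga=-\p_x^2+\Ga\delta$ as an operator from $H^1(\R)$ to $H^{-1}(\R)$, and write $N(u)=|u|^{p-1}u$.

The Cauchy theory is standard (\cite[Section 3.7]{Caz}, \cite{FOO}). Each $u_0\in H^1$ generates a unique maximal solution $u\in C(I;H^1)\cap C^1(I;H^{-1})$, which can be continued as long as it stays bounded in $H^1$. On compact subintervals of $I$ it depends continuously on $u_0$, in the $H^1$ topology. It conserves the mass and the action,
\[
  M(u)=\frac12\|u\|_2^2,\qquad
  S^\Ga(u)=\frac12\|u\|_{H^1}^2+\frac\Ga2|u(0)|^2-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\]
Since $N$ is Lipschitz for the $L^2$ norm on bounded subsets of $H^1$, Gronwall's lemma gives uniqueness in the larger class $L^\infty_tH^1$. By uniqueness, even data give even solutions.

Without the potential there is a soliton $e^{it}Q(x)$, where
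\[
  Q(x)=c_p\Big[2\cosh\Big(\frac{p-1}2x\Big)\Big]^{-\frac2{p-1}},\qquad
  c_p=[2(p+1)]^{\frac1{p-1}},\qquad -Q''+Q=Q^p .
\]
It is an even Schwartz function, and
\begin{equation}\label{asy}
  |Q(x)-c_pe^x|+|Q'(x)-c_pe^x|\lec e^{px}\qquad(x\le0).
\end{equation}
For $\Ga=0$, multi-solitons with distinct velocities were built in \cite{MM,CMM}. Two solitons of equal size and phase attract each other through their tails, and this allows a much slower separation,
\begin{equation}\label{logsep}
  \Big\|u(t)-e^{i\gamma(t)}\Big[Q\Big(\cdot-\frac{z(t)}2\Big)+Q\Big(\cdot+\frac{z(t)}2\Big)\Big]\Big\|_{H^1}\lec\frac1t,
  \qquad |z(t)-2\log t|\lec1 .
\end{equation}
For $p=3$ such solutions come from integrability \cite{Olm}. For general powers they are due to Nguy$\tilde{\hat{\mathrm e}}$n \cite{Ngu}. Gustafson and Inui \cite{GI} added the potential, whose repulsion has the same order of magnitude as the attraction. Assuming $p>2$, $p\neq5$, they proved that \eqref{logsep} occurs for $\Ga<\frac32$ and is impossible for $\Ga>2$, and they conjectured that the transition is at $\Ga=2$.

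\subsection{Main results}

We reprove the two theorems of \cite{GI} by a much shorter argument, which also confirms the conjecture.

\begin{theorem}\label{existence}
Let \eqref{pass} hold, with $\Ga<2$. Then \eqref{NLS} has an even solution $u\in C([0,\infty);H^1)$ for which \eqref{logsep} holds for all $t\ge1$, with suitable real functions $\gamma$ and $z$.
\end{theorem}

\begin{theorem}\label{nonexistence}
Let \eqref{pass} hold, with $\Ga\ge2$. Then no solution of \eqref{NLS}, even or not, obeys \eqref{logsep} for all large $t$.
\end{theorem}

\begin{remark}
The threshold is the zero of
\begin{equation}\label{r}
  r=\frac{2-\Ga}{2+\Ga},
\end{equation}
the number for which $e^{|x|}+re^{-|x|}$ solves $(H_\Ga+1)f=0$. The potential multiplies the attraction between the solitons by $r$. This factor already occurs in \cite{GI} as an upper bound, and the restriction $\Ga<\frac32$ there comes from a lower bound that does not match it.
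\end{remark}

\begin{remark}
For even solutions with $p>5$, Theorem~\ref{nonexistence} also follows from the classification in \cite{GI2}. The strength $2$ appears too in Ishizuka's study \cite{Ish} of two-solitons for the damped Klein--Gordon equation with a delta potential.
\end{remark}

\subsection{Strategy and guide}

The outer frame is the usual one from \cite{MM,CMM,Ngu,GI}. We solve backwards in time, prove uniform estimates (Section~\ref{uniformsec}), and pass to the limit (Section~\ref{construction}). For $p>5$, a topological argument deals with the unstable mode. The simplification lies in the uniform estimates. Only the phase and the position are modulated:
\[
  u=e^{i\theta}\big(Q(|x|-y)+\ep\big),\qquad b=c_pe^{-y}.
\]

For the even solutions that we construct, the conservation laws give $\|\ep\|_{H^1}\lec b$. This is the accuracy required in \eqref{logsep}, and we never improve on it. The difficulty is that the force has size $b^2$, and so do the terms quadratic in $\ep$.

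To compute the force (Section~\ref{forcesec}), we differentiate the momentum of $u$ itself, cut off to the exterior of a large \emph{fixed} interval. Momentum is locally conserved away from the origin, so the neighbourhoods of the solitons contribute nothing. All that remains is the flux through the transition zone of the cut-off, where the equation is linear to leading order. The part of this flux quadratic in $\ep$ is small because the zone is wide. The part linear in $\ep$ is an explicit multiple of $b^2$ plus a time derivative. The outcome is the law $\ddot y\approx-8rb^2/\|Q\|_2^2$. It gives Theorem~\ref{existence} when $r>0$, and Theorem~\ref{nonexistence} (Section~\ref{non}) when $r\le0$.

Several ideas are borrowed. Bounding the remainder by the conservation laws, and then correcting the momentum to absorb quadratic terms, is the method of Jendrej \cite{Jen}, who traces the correction to Rapha\"el and Szeftel \cite{RS}. A localized momentum of the remainder is central in \cite{Ngu}. That one should test against a function satisfying the jump condition at the origin is the insight of \cite{GI}, where the test function is an eigenfunction of the perturbed linearized operator. Here it is the explicit function \eqref{rho}.

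As a result, we need no spectral analysis of the perturbed operator, no modulation of scale or velocity, no almost conserved energy, no shooting in the position, and no fractional Sobolev theory. The nonlinearity is expanded only to first order, which is why all $p>1$ are covered. The only results quoted are the Cauchy theory above and the classical Lemma~\ref{spectral} on a single free soliton.

\subsection{Notation}

We write $\lan f,g\ran=\re\int\bar fg$, also for the pairing of $H^{-1}$ with $H^1$, and
\[
  \|f\|_{H^1}^2=\|f\|_2^2+\|f'\|_2^2,\qquad f_1=\re f,\qquad f_2=\im f,\qquad
  \La f=\tfrac2{p-1}f+xf',\qquad m=\|Q\|_2^2 .
\]
A dot denotes a time derivative. Given $y>0$, we put
\[
  b=c_pe^{-y},\qquad [f](x)=f(|x|-y).
\]
Unless stated otherwise, the constants in $\lec$ depend only on $p$ and $\Ga$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $y\to\infty$. They may depend on the constant $K$ in \eqref{close} and on the test functions involved, but they are uniform in the solution and in time.

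%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate solution, modulation, force law}

\subsection{The approximate solution}

For Schwartz functions $f,g$ we have $\p_y[f]=-[f']$ and
\begin{equation}\label{bracket}
  \lan[f],[g]\ran=2\lan f,g\ran+o(1),\qquad
  (H_\Ga+1)[f]=[f-f'']+\big(\Ga f(-y)-2f'(-y)\big)\delta .
\end{equation}
Our approximate solution is $R=[Q]$. By \eqref{asy} and \eqref{bracket}, its error is concentrated at the origin:
\begin{equation}\label{Req}
  (H_\Ga+1)R-N(R)=\sigma\delta,\qquad \sigma=(\Ga-2)b+O(b^p).
\end{equation}
The decay of $Q$ also gives
\begin{equation}\label{Rest}
  \|R-Q(\cdot-y)-Q(\cdot+y)\|_{H^1}\lec b,\qquad
  |M(R)-2M(Q)|+|S^\Ga(R)-2S^0(Q)|\lec b^2 .
\end{equation}

\subsection{The linearized operator}

The real-linear operator
\[
  Lf=-f''+f-Q^{p-1}(pf_1+if_2)
\]
is symmetric for $\lan\cdot,\cdot\ran$. Direct computation gives
\begin{equation}\label{kernel}
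\begin{gathered}
  LQ'=L(iQ)=0,\qquad L(\La Q)=-2Q,\qquad L(ixQ)=-2iQ',\\
  2\lan iQ',ixQ\ran=-m,\qquad \lan Q,\La Q\ran=\tfrac{5-p}{2(p-1)}\,m\ne0 .
\end{gathered}
\end{equation}
The next lemma goes back to \cite{Wei} for $p<5$. For $p>5$ see \cite{DR,CMM} and \cite[Section 2.1]{Com}. It is recorded in the present form in \cite[(1.15)--(1.17)]{Ngu}.

\begin{lemma}\label{spectral}
If $p>5$, there are $e_0>0$ and nonzero Schwartz functions $Y^\pm$ with $iLY^\pm=\pm e_0Y^\pm$. Put $\cZ=\{iQ\}$ if $p<5$, and $\cZ=\{Y^+,Y^-\}$ if $p>5$. There is $\mu\in(0,1)$ such that, for all $\eta\in H^1$,
\[
  \lan L\eta,\eta\ran\ge\mu\|\eta\|_{H^1}^2-\frac1\mu\sum_{Z\in\{\La Q,\,ixQ\}\cup\cZ}\lan i\eta,Z\ran^2 .
\]
\end{lemma}

Pairing the eigenvalue equation with $Q$ and $iQ'$, and using $L(iQ)=LQ'=0$, we get
\begin{equation}\label{Yorth}
  \lan Q,Y^\pm\ran=\lan iQ',Y^\pm\ran=0 .
\end{equation}

\subsection{Parameter modulation}

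For small $d_0>0$, let $\cT$ be the open set of all $u\in H^1$ such that
\begin{equation}\label{tube}
  d:=\|u-e^{i\tilde\theta}Q(|\cdot|-\tilde y)\|_{H^1}<d_0
  \quad\text{for some }\tilde\theta\in\R,\ \tilde y>1/d_0 .
\end{equation}

\begin{lemma}\label{modulation}
If $d_0$ is small enough, there are continuous functions $\theta:\cT\to\R/2\pi\mathbb Z$ and $y:\cT\to(0,\infty)$ such that, with
\[
  u=e^{i\theta}(R+\ep),\qquad a_Z:=\lan i\ep,[Z]\ran,
\]
we have
\begin{equation}\label{orth}
  a_{\La Q}=a_{ixQ}=0 .
\end{equation}
Whenever \eqref{tube} holds, $|y-\tilde y|+\|\ep\|_{H^1}\lec d$. If the pair $(\tilde\theta,\tilde y)$ itself satisfies \eqref{orth}, it equals $(\theta,y)$. Along a solution of \eqref{NLS} lying in $\cT$, both $\theta$ and $y$ are $C^1$ in time.
\end{lemma}

The routine proof is in Appendix~\ref{modproof}. We abbreviate $a_\pm=a_{Y^\pm}$.

\subsection{The force law}

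The solutions of interest satisfy, for some $K\ge1$,
\begin{equation}\label{close}
  u(t)\in\cT,\qquad\|\ep(t)\|_{H^1}\le Kb(t).
\end{equation}
Their motion is described by the following statement, proved in Section~\ref{forcesec}. It assumes no symmetry.

\begin{proposition}\label{force}
Let $\ka=8r/m$. Given $K\ge1$ and $\nu>0$, there is $y_1$ with the following property. If a solution of \eqref{NLS} satisfies \eqref{close} and $y\ge y_1$ on an interval $I$, then there is $v\in C^1(I)$ such that
\begin{equation}\label{law}
  \Big|\dot y-\frac2ma_{Q'}\Big|\le\nu b,\qquad |\dot y-v|\le\nu b,\qquad |\dot v+\ka b^2|\le\nu b^2 .
\end{equation}
If $p>5$, then also
\begin{equation}\label{modes}
  \Big|\frac d{dt}\Big(\frac{a_\pm}b\Big)\mp e_0\frac{a_\pm}b\Big|\le\nu .
\end{equation}
\end{proposition}

In particular $|\dot y|+|v|\lec(K+\nu)b$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the two-soliton}\label{construction}

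Theorem~\ref{existence} is a consequence of the following uniform estimates, proved in Section~\ref{uniformsec}.

\begin{proposition}\label{uniform}
Let $\Ga<2$. There are constants $K,y_0,c,C>0$ such that, for every $\yf>y_0$, there are $T>0$ and an even solution of \eqref{NLS} on $[0,T]$ which satisfies \eqref{close} and
\[
  y(0)=y_0,\qquad y(T)=\yf,\qquad c\le\frac d{dt}e^{y}\le C .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $u_n$ be the solution on $[0,T_n]$ given by Proposition~\ref{uniform} with $\yf=y_0+n$, and let $\theta_n,y_n$ be its parameters. Then
\begin{equation}\label{yn}
  e^{y_0}+ct\le e^{y_n(t)}\le e^{y_0}+Ct,
\end{equation}
so $T_n\to\infty$. The $u_n$ are uniformly bounded in $H^1$, and by the equation the $\p_tu_n$ are uniformly bounded in $H^{-1}$. By interpolation, the $u_n$ are uniformly H\"older continuous in $(t,x)$. A subsequence therefore converges locally uniformly to an even function $u$, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for each $t\ge0$.

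This convergence lets us pass to the limit in each term of \eqref{NLS}, in the sense of distributions. So $u$ is a solution in $L^\infty([0,\infty);H^1)$. By uniqueness in that class, it is the $C_tH^1$ solution with data $u(0)$, and the latter is global forward in time because it is bounded.

Fix $t\ge1$. Along a further subsequence, $e^{i\theta_n(t)}$ and $y_n(t)$ converge to limits, which we call $e^{i\gamma(t)}$ and $z(t)/2$. By \eqref{yn}, $|z(t)-2\log t|\lec1$. By \eqref{close} and weak lower semicontinuity,
\[
  \big\|u(t)-e^{i\gamma(t)}Q\big(|\cdot|-\tfrac{z(t)}2\big)\big\|_{H^1}\le Kc_pe^{-z(t)/2}\lec\frac1t .
\]
Together with \eqref{Rest}, this is \eqref{logsep}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform estimates}\label{uniformsec}

This section proves Proposition~\ref{uniform}. Thus $\Ga<2$, and so $\ka>0$.

\subsection{Energy estimate}

\begin{lemma}\label{energy}
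Let $u\in\cT$ be even, with $\|\ep\|_{H^1}\le Kb$. If $y$ is large enough, depending on $K$, then
\[
  |S^\Ga(u)-2S^0(Q)|\lec\|\ep\|_{H^1}^2+b^2,\qquad
  \|\ep\|_{H^1}^2\lec|S^\Ga(u)-2S^0(Q)|+b^2+\sum_{Z\in\cZ}a_Z^2 .
\]
The implicit constants do not depend on $K$.
\end{lemma}

\begin{proof}
The function $|\cdot|^{p+1}$ is $C^2$ on $\R^2$. So Taylor's formula and \eqref{Req} give
\[
  S^\Ga(u)=S^\Ga(R)+\sigma\ep_1(0)+\tfrac12\cH+o(b^2),\qquad
  \cH=\|\ep\|_{H^1}^2+\Ga|\ep(0)|^2-\int R^{p-1}(p\ep_1^2+\ep_2^2).
\]
By \eqref{Rest}, for large $y$,
\begin{equation}\label{expand}
  \big|S^\Ga(u)-2S^0(Q)-\tfrac12\cH\big|\lec b^2+b\|\ep\|_{H^1},
\end{equation}
which implies the first bound.

For the second, let $\chi(x)=\min(1,2x/y)$ for $x\ge0$ and $\chi(x)=0$ for $x<0$. Put $\eta=(\chi\ep)(\cdot+y)$ and $w=|\ep'|^2+|\ep|^2$. On $x>0$, both $\chi'$ and $(1-\chi^2)R^{p-1}$ are uniformly $o(1)$. Since $\ep$ is even and $\Ga\ge0$, it follows that
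\[
  \tfrac12\cH\ge\lan L\eta,\eta\ran+\int_0^\infty(1-\chi^2)w+o(b^2),\qquad
  \|\eta\|_{H^1}^2=\int_0^\infty\chi^2w+o(b^2).
\]
Moreover $2\lan i\eta,Z\ran=a_Z+o(b)$ for each Schwartz function $Z$. Now Lemma~\ref{spectral} and \eqref{orth} yield
\[
  \cH\ge\mu\|\ep\|_{H^1}^2-\frac1{2\mu}\sum_{Z\in\cZ}a_Z^2+o(b^2).
\]
Insert this in \eqref{expand} and apply Young's inequality.
\end{proof}

\subsection{Final data}

From here on, conditions involving $Y^\pm$, $a_\pm$, $e_0$ or $\la$ are to be omitted if $p<5$.

The functions $\La Q$, $ixQ$, $Q'$ are linearly independent over $\R$, and by \eqref{kernel} they are annihilated by $(iL)^2$. They therefore remain independent when the eigenfunctions $Y^\pm$ are adjoined. Hence there are $W_\la\in C_c^\infty(\R;\mathbb C)$, depending affinely on $\la\in[-1,1]$, with
\[
  \lan iW_\la,\La Q\ran=\lan iW_\la,ixQ\ran=\lan iW_\la,Y^+\ran=0,\qquad
  \lan iW_\la,Q'\ran=\frac{m\sqrt\ka}4,\qquad \lan iW_\la,Y^-\ran=\frac\la2 .
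\]
Let $y_0$ be large, let $\yf>y_0$, and put $\bfin=c_pe^{-\yf}$. Consider the even solution with
\[
  u|_{t=0}=(Q+\bfin W_\la)(|x|-\yf).
\]
Since $W_\la$ has compact support, $\lan i[W_\la],[Z]\ran=2\lan iW_\la,Z\ran$ exactly, so \eqref{orth} holds with $(\theta,y)=(0,\yf)$. By Lemma~\ref{modulation}, at $t=0$ we have
\begin{equation}\label{final}
  y=\yf,\qquad \|\ep\|_{H^1}\lec b,\qquad \frac2ma_{Q'}=\sqrt\ka\,b,\qquad a_+=0,\qquad a_-=\la b .
\end{equation}
By \eqref{Rest} and the first bound of Lemma~\ref{energy}, the conserved quantities satisfy
\begin{equation}\label{conserved}
  |M(u)-2M(Q)|\lec\bfin,\qquad |S^\Ga(u)-2S^0(Q)|\lec\bfin^2 .
\end{equation}

\subsection{The bootstrap}

Fix $\nu>0$ so small that
\[
  \nu<\tfrac14\sqrt\ka,\qquad \nu\big(1+\tfrac12\sqrt\ka\big)<\tfrac34\ka,\qquad \nu<e_0 .
\]
The constant $K$ is chosen below, larger than the implicit constant in \eqref{final}. After that, $y_0\ge y_1(K,\nu)$ is taken large. Let $t_*\le0$ be the infimum of the times $t$ such that, on $[t,0]$, the solution exists, lies in $\cT$, and satisfies
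\begin{equation}\label{boot}
  y\ge y_0,\qquad \|\ep\|_{H^1}\le Kb,\qquad |a_-|\le b .
\end{equation}
We use twice the following elementary fact. If $f$ is $C^1$ on $(t_*,0]$, $f(0)>0$, and $\dot f<0$ at each zero of $f$, then $f>0$ throughout.

\emph{The velocity.} Let $h=v/b$. Since $\dot b=-b\dot y$, \eqref{law} gives
\[
  \dot h=\frac{\dot v}b+h\dot y\le b\big(h^2-\ka+\nu(1+|h|)\big),
\]
which is negative when $h=\frac12\sqrt\ka$. By \eqref{final} and \eqref{law}, $h(0)\ge\sqrt\ka-2\nu>\frac12\sqrt\ka$. So $h>\frac12\sqrt\ka$ on $(t_*,0]$, and
\begin{equation}\label{speed}
  \tfrac14\sqrt\ka\,b\le\dot y\lec Kb .
\end{equation}
Thus $\frac d{dt}e^y=c_p\dot y/b$ lies between two positive constants. In particular $t_*$ is finite, and $b\ge\bfin$ on $(t_*,0]$.

\emph{The directions in $\cZ$.} If $p>5$, apply the elementary fact to $f=1-(a_+/b)^2$. By \eqref{modes} and \eqref{final} we get $|a_+|\le b$, while $|a_-|\le b$ is part of \eqref{boot}. If $p<5$, then by \eqref{Rest} and \eqref{conserved}, for $y_0$ large,
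\[
  |a_{iQ}|=|\lan\ep,R\ran|=|M(u)-M(R)-M(\ep)|\lec\bfin+K^2b^2\lec b .
\]

\emph{The remainder.} Lemma~\ref{energy} and \eqref{conserved} now give $\|\ep\|_{H^1}\le K_0b$, where $K_0$ depends only on $p$ and $\Ga$. We fix any admissible $K>K_0$.

The solution is bounded in $H^1$, so it continues past $t_*$. It remains in $\cT$ near $t_*$, because $y\ge y_0$ and $\|\ep\|_{H^1}\le Kb$ with $y_0$ large. The second inequality of \eqref{boot} is strict on $[t_*,0]$. Hence one of the other two is an equality at $t_*$.

If $y(t_*)=y_0$, then \eqref{speed} shows that $u(t_*+\cdot)$ has all the properties required in Proposition~\ref{uniform}. For $p<5$ this is the only possibility, and the proof is complete.

\subsection{Topological argument}

Let $p>5$, and suppose that $y(t_*)>y_0$ for every $\la\in[-1,1]$. Put $\alpha=a_-/b$. Then $s(\la):=\alpha(t_*)$ takes values in $\{-1,1\}$.

The first two inequalities of \eqref{boot} are strict on $[t_*,0]$, so \eqref{modes} holds on a neighbourhood of this interval. It shows that $\alpha\dot\alpha<0$ whenever $|\alpha|=1$, so that $|\alpha|>1$ just before any such time. Consequently $|\alpha|<1$ on $(t_*,0]$. If $\la=\pm1$, this forces $t_*=0$, and therefore $s(\pm1)=\pm1$.

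Fix $\la$. For small $\tau>0$ we have
\[
  y>y_0,\quad \|\ep\|_{H^1}<Kb,\quad s(\la)\alpha>-1\quad\text{on }[t_*-\tau,0],
  \qquad s(\la)\alpha(t_*-\tau)>1 .
\]
By continuous dependence, the solution with parameter $\la'$ close to $\la$ satisfies the same strict inequalities on the same interval. It must then leave \eqref{boot} within this interval, with $s(\la')=s(\la)$. So $s$ is locally constant on $[-1,1]$, which contradicts $s(\pm1)=\pm1$. Hence $y(t_*)=y_0$ for some $\la$, and Proposition~\ref{uniform} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonexistence for \texorpdfstring{$\Ga\ge2$}{strong potentials}}\label{non}

\begin{proof}[Proof of Theorem~\ref{nonexistence}]
Now $\ka\le0$. Suppose that $u$ satisfies \eqref{logsep} for large $t$. In this proof, implicit constants may depend on $u$, but not on $\nu$. By \eqref{Rest} and Lemma~\ref{modulation}, for large $t$ we have $u(t)\in\cT$ and
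\[
  |y-\log t|\lec1,\qquad \|\ep\|_{H^1}\lec\frac1t\lec b\lec\frac1t .
\]
So \eqref{close} holds for some $K$.

Let $\nu\in(0,1)$. Proposition~\ref{force} applies on a half-line $[t_\nu,\infty)$, where it gives $\dot v\ge-\nu b^2$ and $|v|\lec b\to0$. Integrating from $t$ to $\infty$, we find
\[
  \dot y(t)\le v(t)+\nu b(t)\le\nu\int_t^\infty b^2+\nu b(t)\lec\frac\nu t .
\]
Hence $1=\lim_{t\to\infty}y(t)/\log t\lec\nu$, which is false for small $\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the force law}\label{forcesec}

It remains to prove Proposition~\ref{force}. Put $\omega=\dot\theta-1$. By \eqref{Req}, the equation for $\ep$, in $H^{-1}$, is
\begin{equation}\label{epeq}
  i\p_t\ep=(H_\Ga+1)\ep-\big(N(R+\ep)-N(R)\big)+i\dot y[Q']+\omega(R+\ep)+\sigma\delta .
\end{equation}
Since $N$ is $C^1$ on $\R^2$ and $\|\ep\|_\infty=O(b)$, we have, uniformly in $x$,
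\begin{equation}\label{taylor}
  N(R+\ep)-N(R)=R^{p-1}(p\ep_1+i\ep_2)+o(b).
\end{equation}

\subsection{Modulation equations}

Let $Z$ be a Schwartz function, so that $\dot a_Z=\lan i\p_t\ep,[Z]\ran-\dot y\,a_{Z'}$. Insert \eqref{epeq}, and use \eqref{bracket} and \eqref{taylor}. Each term supported at the origin is $O(b)$ times $Z(-y)$ or $Z'(-y)$, hence $o(b)$. We obtain
\begin{equation}\label{test}
  \dot a_Z=a_{iLZ}+2\dot y\lan iQ',Z\ran+2\omega\lan Q,Z\ran+o(b+|\dot y|+|\omega|).
\end{equation}
Take $Z=\La Q$ and $Z=ixQ$. By \eqref{orth} and \eqref{kernel},
\[
  \lan Q,\La Q\ran\,\omega=a_{iQ}+o(b+|\dot y|+|\omega|),\qquad
  m\dot y=2a_{Q'}+o(b+|\dot y|+|\omega|).
\]
Therefore
\begin{equation}\label{params}
  |\dot y|+|\omega|=O(b),\qquad \dot b=O(b^2),\qquad m\dot y=2a_{Q'}+o(b),
\end{equation}
which gives the first estimate of \eqref{law}. If $p>5$, take $Z=Y^\pm$ in \eqref{test}. By \eqref{Yorth} we get $\dot a_\pm=\pm e_0a_\pm+o(b)$, and \eqref{modes} follows.

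\subsection{Localized momentum}

Fix a smooth odd function $\phi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $A\ge1$ let $\phi=\phi_0(\cdot/A)$, and define
\[
  \cP=\im\int\phi\,\bar u\,\p_xu,\qquad
  B(f)=\int\Big(2\phi'|f'|^2-\frac12\phi'''|f|^2\Big).
\]
Since $|B(\ep)|\lec A^{-1}K^2b^2$, we can fix $A=A(K,\nu)$ so that
\begin{equation}\label{quad}
  |B(\ep)|\le\tfrac12m\nu b^2 .
\end{equation}
The limit $y\to\infty$ is taken with this $A$ fixed.

Expand $u=e^{i\theta}(R+\ep)$ in $\cP$ and integrate by parts. Both $\phi'R$ and $\phi R'-[Q']$ are $o(1)$ in $L^2$, so by \eqref{params},
\begin{equation}\label{Pval}
  \cP=-\int(2\phi R'+\phi'R)\ep_2+O(b^2)=2a_{Q'}+o(b)=m\dot y+o(b).
\end{equation}

As $\phi$ vanishes near the origin, the potential does not enter the virial identity:
\begin{equation}\label{virial}
  \dot\cP=B(u)-\frac{p-1}{p+1}\int\phi'|u|^{p+1}.
\end{equation}
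To justify this for $H^1$ solutions, let $j_n$ be a mollifier with shrinking support. On the support of $\phi$, the function $u_n=j_n*u$ solves $i\p_tu_n+\p_x^2u_n+j_n*N(u)=0$. Hence
\[
  \frac d{dt}\im\int\phi\,\bar u_n\p_xu_n=B(u_n)-\lan j_n*N(u),2\phi\p_xu_n+\phi'u_n\ran .
\]
Integrating in time and letting $n\to\infty$ gives \eqref{virial}.

On the fixed compact support of $\phi'$, \eqref{asy} shows that $R=be^{|x|}+O(b^p)$ in $C^1$. In particular $u=O(b)$ there, and the last term of \eqref{virial} is $o(b^2)$. Integration by parts gives
\[
  B(be^{|x|}+\ep)=b^2B(e^{|x|})-b\lan k,\ep\ran+B(\ep),\qquad
  B(e^{|x|})=\int_0^\infty(4\phi'-\phi''')e^{2x}=0,
\]
where $k$ is the even function with
\[
  k=(\phi'''+4\phi''+4\phi')e^x\qquad(x\ge0).
\]
Thus
\begin{equation}\label{Pdot}
  \dot\cP=-b\lan k,\ep\ran+B(\ep)+o(b^2).
\end{equation}

\subsection{The linear correction}

To remove the first term of \eqref{Pdot}, let $\rho$ be the even function with
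\begin{equation}\label{rho}
  \rho=(2-2\phi-\phi')e^x+2re^{-x}\qquad(x\ge0).
\end{equation}
It decays exponentially, and $-\rho''+\rho=k$ for $x\ne0$. Near the origin it equals $2(e^{|x|}+re^{-|x|})$, which by \eqref{r} satisfies the jump condition $\rho'(0+)-\rho'(0-)=\Ga\rho(0)$. Hence
\[
  (H_\Ga+1)\rho=k,\qquad (\Ga-2)\rho(0)=2(\Ga-2)(1+r)=-8r .
\]

Now pair \eqref{epeq} with $\rho$. The term with $\dot y$ vanishes because $\rho$ is real. By dominated convergence, $\int(R+R^{p-1})|\rho|=o(1)$. So by \eqref{taylor} and \eqref{params}, the nonlinear term and the term with $\omega$ are $o(b)$. What is left is
\begin{equation}\label{corr}
  \frac d{dt}\lan i\ep,\rho\ran=\lan k,\ep\ran+\sigma\rho(0)+o(b)=\lan k,\ep\ran-8rb+o(b).
\end{equation}

Define
\[
  v=\frac1m\big(\cP+b\lan i\ep,\rho\ran\big).
\]
The correction is $O(b^2)$, so $\dot y-v=o(b)$ by \eqref{Pval}. Add \eqref{Pdot} to $b$ times \eqref{corr}, and recall that $\dot b=O(b^2)$. The terms $\lan k,\ep\ran$ cancel, leaving
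\[
  m\dot v=-8rb^2+B(\ep)+o(b^2).
\]
In view of \eqref{quad}, the last two estimates of \eqref{law} hold once $y_1$ is large. This proves Proposition~\ref{force}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of the modulation lemma}\label{modproof}

For $q=(\theta,y)$, put $\ep=e^{-i\theta}u-R$ and $F(u,q)=(a_{\La Q},a_{ixQ})$. Then
\[
  \p_\theta a_Z=\lan R+\ep,[Z]\ran,\qquad \p_ya_Z=\lan i[Q'],[Z]\ran-a_{Z'} .
\]
By \eqref{bracket} and \eqref{kernel}, $\p_qF=D+O(\|\ep\|_2)+o(1)$, where $D=\operatorname{diag}(2\lan Q,\La Q\ran,-m)$ is invertible.

Let \eqref{tube} hold, and put $\tilde q=(\tilde\theta,\tilde y)$. On a disc of small fixed radius around $\tilde q$, and for $d_0$ small, the map $q\mapsto q-D^{-1}F(u,q)$ has Lipschitz constant at most $\frac12$. Also $|F(u,\tilde q)|\lec d$. By the contraction principle, $F(u,\cdot)$ has exactly one zero $q$ in this disc, and $|q-\tilde q|\lec d$. It follows that $\|\ep\|_{H^1}\lec d$.

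If $(\tilde\theta',\tilde y')$ is another pair satisfying \eqref{tube} for the same $u$, then $e^{i\tilde\theta}Q(\cdot-\tilde y)$ and $e^{i\tilde\theta'}Q(\cdot-\tilde y')$ are close in $L^2$. So the two pairs are close modulo $2\pi$ in the phase, uniformly as $d_0\to0$, and they lead to the same zero.

Finally, $y\mapsto[Z]$ is $C^1$ with values in $H^1$, so $F$ is $C^1$ on $H^{-1}\times\R\times(0,\infty)$. The implicit function theorem shows that $q$ is continuous on $\cT$, and that it is $C^1$ in time along solutions, since these belong to $C^1_tH^{-1}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
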